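\documentclass[reqno,tbtags,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quantum Novikov equations and the KP hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $p,q$ be coprime integers, $2\leqslant p<q$, and put $\kappa=p+q$, $g=\frac12(p-1)(q-1)$. A positive integer outside the semigroup $\langle p,q\rangle$ is called a \emph{gap}. There are $g$ gaps, and for each $k\in\mathbb Z$ exactly one of $k$ and $pq-\kappa-k$ lies in $\langle p,q\rangle$.

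Take the parameter ring $\K=\C[\alpha_1,\ldots,\alpha_{\kappa-1}]$, $|\alpha_j|=j$, and the free algebra $\fA=\K\langle u_i^{(n)}\rangle$, where $2\leqslant i\leqslant p$, $n\geqslant0$ and $|u_i^{(n)}|=i+n$. Pseudo-differential operators obey $[D,f]=f'$, $|D|=1$. We write $X=X_++X_-$, where $X_+$ is the differential part, and $O(D^n)$ for an operator of order at most $n$. Put
\[
P=D^p+u_2D^{p-2}+\dots+u_p,\qquad \cL=P^{1/p},\qquad
\cM=\cL^q+\sum_{j=1}^{\kappa-1}\alpha_j\cL^{q-j},\qquad Q=\cM_+ .
\]
The nonabelian Gelfand--Dickey flows (see \cite{EGR}) are $\partial_{t_k}P=[\cL^k_+,P]$, $k\geqslant1$.

\begin{dfn}
The \emph{$(p,q)$ Novikov equation} is the condition $\cM_-=O(D^{-p})$. Its algebra is $\fB=\fA/J$, where $J$ is the two-sided differential ideal generated by the coefficients of $D^{-1},\ldots,D^{1-p}$ in $\cM$. Its \emph{finite hierarchy} consists of the flows $\partial_{t_k}$ with $k$ a gap.
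\end{dfn}

Examples: 1) $p=2$, $q=2N+1$, with $\alpha_2$ and the odd parameters set to zero, gives the $N$-th Novikov hierarchy of \cite{BM1,BM2}; 2) $p=3$ gives the stationary flows of the Boussinesq hierarchy.

Following Mikhailov \cite{M} (see also \cite{CMW}), a \emph{quantisation ideal} for a flow is an invariant two-sided ideal whose quotient has a basis of ordered monomials. Buchstaber and Mikhailov \cite{BM2} found such ideals for $p=2$ and $N\leqslant4$. Theorem 3 of their note \cite{BM1} states that the $N$ flows of the finite hierarchy become Heisenberg equations with commuting self-adjoint Hamiltonians, expressed through a cyclic Frobenius form $\sigma$.

Here we treat every pair $(p,q)$ and every flow. Our main result, Theorem \ref{T2}, is that after an explicit correction of $\cL$ of order $\hbar$, \emph{all} equations of the nonabelian KP hierarchy become Heisenberg equations in a Weyl algebra with $g$ degrees of freedom. Theorem \ref{T3} shows that the correction is needed: for $p\geqslant3$ the uncorrected flow $\partial_{t_k}$ survives this quantisation exactly when $k\leqslant2\kappa+2$ or $p\mid k$. In particular, the finite hierarchy survives exactly when $(p-3)(q-3)\leqslant11$.

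\begin{lem}\label{L1}
The algebra $\fB$ is free over $\K$ on $2g$ homogeneous generators $\xi_1,\ldots,\xi_{2g}$, of weights $i+j$ with $1\leqslant i<p$, $1\leqslant j<q$. Over $\fB$ we have $[P,Q]=0$, and all $\partial_{t_k}$ descend to $\fB$.
\end{lem}

\begin{proof}
Linearise at $u=\alpha=0$, and write $s^nu_iz^m$ for $u_i^{(n)}D^m$. With $\phi_n=((z+s)^n-z^n)/s$ we get $\delta\cM=\phi_q\phi_p^{-1}\delta P$, where $\delta P$ is a generic polynomial in $z$ of degree $p-2$. The coefficients of $z^{-1},\ldots,z^{1-p}$ in $\delta\cM$ are related to those of the remainder of $\phi_q\delta P$ modulo $\phi_p$ by an invertible triangular matrix over $\C[s]$. Since $\phi_p$ and $\phi_q$ are coprime, multiplication by $\phi_q$ is injective on $\C[s,z]/(\phi_p)$. Hence the generators of $J$ and their derivatives have independent linear parts. A graded complement to these in the span of the $u_i^{(n)}$ has Poincar\'e series
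\[
\frac{(t^2+\dots+t^p)-(t^{q+1}+\dots+t^{\kappa-1})}{1-t}=\frac{t^2(1-t^{p-1})(1-t^{q-1})}{(1-t)^2}.
\]
By induction on the weight, a basis $\xi_a$ of this complement and the relations together generate $\fA$ freely.

Modulo $J$, the differential operator $[P,Q]=-[P,\cM_-]$ is $O(D^{-1})$, so it vanishes. Then $\cM_-$ commutes with $\cL$, and $\partial_{t_k}\cM_-=[\cL^k_+,\cM_-]_-=-[\cL^k_-,\cM_-]=O(D^{-p-1})$.
\end{proof}

The quantum algebra will be obtained from a Lax matrix by a reduction of Drinfeld--Sokolov type \cite{DS}. A related reduction for quadratic $R$-matrix relations appears in \cite{SZ}. Let $e_j$ and $e_{ij}$, $0\leqslant i,j<p$, be the basis columns and matrix units. Assign the weights $|e_j|=j$, $|e_{ij}|=i-j$, $|\lambda|=p$, $|\hbar|=\kappa$. Put $\Lambda(\lambda)=\sum_{j<p-1}e_{j+1,j}+\lambda e_{0,p-1}$, so that $\Lambda^p=\lambda$, and
\begin{equation}\label{Lax}
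L(\lambda)=\sum_{r\geqslant0}\sum_{i,j}L^r_{ij}\lambda^re_{ij}=\Lambda^q+\sum_{r\geqslant 0,\ pr+i-j<q}L^r_{ij}\lambda^re_{ij},\qquad |L|=q.
\end{equation}
Let $\cU$ be the $\C[\hbar]$-algebra generated by the $pq+\frac12p(p-1)$ elements $L^r_{ij}$ in the last sum, subject to
\begin{equation}\label{rel}
[L^r_{ij},L^s_{kl}]=\hbar\,\big(\delta_{kj}L^{r+s+1}_{il}-\delta_{il}L^{r+s+1}_{kj}\big).
\end{equation}
These are the relations of a nilpotent quotient of $t^{-1}\mathfrak{gl}_p[t^{-1}]$, with central elements specialised to numbers. So ordered monomials form a $\C[\hbar]$-basis of $\cU$, and $\cU/\hbar\,\cU$ is a polynomial ring. We often use that \emph{an identity of weight less than $\kappa$ holds in $\cU$ if it holds modulo $\hbar$}.

Put $\mu=\hbar\partial_\lambda$, $|\mu|=q$. The \emph{coefficients} of an operator $\sum c_{ij}\lambda^i\mu^j$ are the $c_{ij}$. Let $\cF$ be the row determinant of $\mu-L(\lambda)$. Let $C$ be the matrix whose entry $C_{jk}$ is this determinant with row $k$ replaced by $e_j^T$. Take one more central variable $\nu$ of weight $p$, and write
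\begin{equation}\label{Amat}
(\lambda-\nu)\cF-\hbar C=(\lambda-\nu)\cF^\circ-\hbar C^\circ,
\end{equation}
where $C^\circ(\mu)$ is $C$ with $\lambda$ replaced by $\nu$.

We use Talalaev's theorem \cite{T} in the following form. Let $E_{ij}(\lambda)=\sum_{r\geqslant0}(E_{ij}t^{-r-1})\lambda^r$. Then the coefficients of the row determinant of $(\delta_{ij}\partial_\lambda-E_{ij}(\lambda))$ commute in $U(t^{-1}\mathfrak{gl}_p[t^{-1}])$. This is \cite[Theorem 3.1 and Section 5]{CM}, after the automorphism $E_{ij}\mapsto-E_{ji}$. In particular, the coefficients of $\cF$ commute. The first identity below is Cramer's rule for Manin matrices \cite{CF}.

\begin{lem}\label{L2}
We have $(\mu-L(\lambda))C=\cF$ and $\cF^\circ(\nu,\mu)=(\mu-L(\nu))C^\circ(\mu)$. The algebra $\cS\subset{\rm Mat}_p(\cU[\nu])$ generated by $\hbar$, $\nu$ and the coefficients of $\cF^\circ$ and $C^\circ$ is commutative and contains $L(\nu)$.
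\end{lem}

\begin{proof}
Take anticommuting variables $\zeta_j$ and put $\theta_i=\sum_jM_{ij}\zeta_j$, where $M=\mu-L(\lambda)$. By \eqref{rel},
\[
[M_{ij},M_{kl}]=\hbar\,\partial_\lambda(\delta_{kj}L_{il}-\delta_{il}L_{kj}-\delta_{ij}L_{kl}+\delta_{kl}L_{ij}).
\]
This is symmetric in $j,l$, so the $\theta_i$ anticommute. Their product is $\cF\zeta_0\cdots\zeta_{p-1}$. Expanding $\theta_i\prod_{l\ne k}\theta_l$ gives $MC=\cF$.

Put $x=\lambda-\nu$. The assignment $E_{ij}t^{-r-1}\mapsto\hbar^{-1}L^r_{ij}-e_{ji}\nu^{-r-1}$ is a Lie homomorphism. It replaces $\theta_i$ by $\theta_i-\hbar x^{-1}\eta_i$, where $\eta_i=\sum_je_{ji}\zeta_j$. The $\eta_k$ anticommute with the $\theta_i$, and
\[
(\zeta_i+\eta_i)\eta_k=0,\qquad \theta_ix^{-1}=x^{-1}\theta_i-\hbar x^{-2}\zeta_i .
\]
Multiply the factors $\theta_i-\hbar x^{-1}\eta_i$ one at a time, starting from the right. By these identities the terms with $x^{-2}$ cancel at each step, and the new determinant is $\cF-\hbar x^{-1}C$. By Talalaev's theorem the coefficients of \eqref{Amat} commute. Division by $x$ shows that $\cS$ is commutative.

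Finally,
\[
(\mu-L(\nu))(x\cF-\hbar C)=x(\mu-L(\nu))\cF-\hbar(L(\lambda)-L(\nu))C
\]
is left divisible by $x$. Computing the remainder from the right side of \eqref{Amat} gives the second identity. Since $C^\circ$ is monic of degree $p-1$ in $\mu$, the coefficient of $\mu^{p-1}$ in that identity shows that $L(\nu)\in\cS$.
\end{proof}

Write $\cF=\mu^p-\lambda^q+\sum F_m\lambda^i\mu^j$, where $j<p$ and $m=pq-pi-qj>0$ is the weight of $F_m$. The index $m$ takes the values $1,\ldots,\kappa-1$ and $\kappa+k$, with $k$ a gap. Put $H_k=F_{\kappa+k}$ and denote its monomial by $\lambda^{i_k}\mu^{j_k}$; here $j_k\leqslant p-2$. Let $F$ be $\cF$ modulo $\hbar$.

The coefficient of $\cF^\circ$ corresponding to $F_m$ is $F_m-\hbar U_m$, where $U_m$ is a matrix of weight $m-\kappa$. Since $1-\kappa<1-p$, we have $U_1=0$. So $F_1$ commutes with $L(\nu)$ and is central in $\cU$.

Modulo elements of $\cU$ of positive weight, $C=\sum_j\Lambda^{q(p-1-j)}\mu^j$. As $q(p-1-j_1)=p(i_1+1)+1$, the matrix $U_{\kappa+1}-\Lambda(\nu)$ is upper triangular and independent of $\nu$. The classical identity $\tr C=F_\mu$ gives $\tr U_{\kappa+1}=(j_1+1)F_1$. Let $U$ be the traceless part of $U_{\kappa+1}$, and define a derivation of $\cU$ by $f'=\hbar^{-1}[H_1,f]$. Then $H_1-\hbar U\in\cS$, and therefore $X'=[U,X]$ for all $X\in\cS$.

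Make the space of columns $\cU[\nu]^p$ a right $\cU[D]$-module by $vD=Uv-v'$. It is free on $e_0$, because $e_0D^{pr+j}$ equals $\nu^re_j$ plus a combination of the $\nu^se_i$ with $ps+i<pr+j$. Elements of $\cS$ are endomorphisms of this module. So the rule $Xe_0=e_0X^\sharp$ maps $\cS$ onto a commutative algebra $\cR\subset\cU[D]$.

Put $P=\nu^\sharp$ and $Q=L(\nu)^\sharp$; Theorem \ref{T1} justifies this notation. These operators are monic, of orders $p$ and $q$. Since $\tr U=0$, the operator $P$ has no term in $D^{p-1}$. Also $(H_1-\hbar U)^\sharp=H_1-\hbar D$. Define $a$ by $Ce_0=e_0a$, so that $a=O(D^{p-1})$, and put $a^\circ=C^{\circ\sharp}$. Applying Lemma \ref{L2} and \eqref{Amat} to $e_0$ gives, for some operator $b$,
\begin{gather}
\cF=(\mu-Q)a-(\lambda-P)b,\qquad \cF^{\circ\sharp}(P,\mu)=(\mu-Q)a^\circ(\mu),\label{Bez}\\
A:=(\lambda-P)\cF-\hbar a=(\lambda-P)\cF^{\circ\sharp}-\hbar a^\circ .\label{A}
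\end{gather}
The coefficients of $A$ lie in $\cR$. The first identity in \eqref{Bez} presents $\cF$ as a quantum resultant of $P-\lambda$ and $Q-\mu$. The second gives $\cF^{\circ\sharp}(P,Q)=0$, a quantum form of the Burchnall--Chaundy relation \cite{BC}. Compare the quantum Cayley--Hamilton identity of \cite{CT}.

Now put $\lambda=w^p$, $|w|=1$. For a series $y$ in $w^{-1}$, let operators in $\lambda,\mu$ act on series by
\[
\mu\cdot_yX=\hbar\,\partial_\lambda X+Xy,
\]
with $\lambda$ and the coefficients acting by left multiplication. The Riccati equation $\cF\cdot_y1=0$ has a unique solution $y=w^q+\sum_{n\geqslant1}y_nw^{q-n}$. Indeed, the coefficient of $w^{pq-n}$ expresses $py_n+F_n$ as a rational polynomial in $\hbar$ and the $F_m$ with $m<n$. (We put $F_n=0$ if this index does not occur.) Define
\begin{equation}\label{Ham}
\alpha_n=y_n\quad(n<\kappa),\qquad \cH_k=-p\,y_{\kappa+k}\quad(k\geqslant1).
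\end{equation}
All these elements commute, and their derivatives are zero. Moreover $\C[\alpha]=\C[F_1,\ldots,F_{\kappa-1}]$ and $y_\kappa\in\C[\alpha,\hbar]$.

The group $G$ of upper unitriangular complex matrices acts on $\cU$ by $L\mapsto TLT^{-1}$. Let $\cW=\cU^G$, and write $\{\cdot,\cdot\}$ for $\hbar^{-1}[\cdot,\cdot]$ modulo $\hbar$.

\begin{thm}\label{T1}
The operators $P,Q$ and the elements $\alpha_n$ define a surjective differential homomorphism $\fB[\hbar]\to\cW$. Its kernel $\fQ$ is a quantisation ideal: ordered monomials in the $\xi_a$ form a $\K[\hbar]$-basis of $\cW$. The algebra $\cW$ is the Weyl algebra over $\K[\hbar]$ with $g$ canonical pairs, and the $H_k$ are algebraically independent over $\K$ modulo $\hbar$.
\end{thm}

\begin{proof}
The expression of $\cF$ through the $\theta_i$ shows that it is $G$-invariant. So $T\in G$ conjugates $C$, $U$ and the generators of $\cS$ by $T$. Since $Te_0=e_0$, the operators $a$, $b$ and those of $\cR$ have coefficients in $\cW$. The unitriangular matrix $Y$ with columns $e_0,e_0D,\ldots,e_0D^{p-1}$ is sent to $TY$.

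For $m<\kappa$ the column $U_me_0$ has negative weight and vanishes. Hence $F_m\in\cR$, and the $\alpha_n$ commute with the coefficients of $P,Q$ and with their derivatives. Modulo $\hbar$, substitute $\mu=y(\cL)$ in the second identity of \eqref{Bez}. The left side vanishes, and $a^\circ(y(\cL))$ has leading term $pD^{q(p-1)}$. Therefore
\begin{equation}\label{Qy}
Q\equiv y(\cL)\pmod\hbar .
\end{equation}
The coefficients of $D^n$, $n>-p$, in $Q-\cM$ have weight less than $\kappa$, so they vanish exactly. This gives the homomorphism.

The matrix $Y^{-1}L(\nu)Y$ represents left multiplication by $Q$ in the basis $D^j$, so its coefficients come from $\fB$. Thus $\cU/\hbar\,\cU$ is generated by the $\alpha_n$, the $\xi_a$ and the entries of $Y$ above the diagonal. There are $(\kappa-1)+2g+\frac12p(p-1)=pq+\frac12p(p-1)$ of these, so they are algebraically independent. As $G$ acts on $Y$ by left translations, the classical invariants are exactly $\K[\xi]$. Induction on the weight now gives surjectivity and the basis.

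To compute the rank of the bracket at $L=\Lambda^q$, let $\mathfrak m$ be the span of those $\lambda^re_{ij}$, $r\in\mathbb Z$, that have weights $-1,\ldots,1-\kappa$. It has dimension $p(\kappa-1)$. Let $\omega(X,Z)$ be the coefficient of $\lambda^{-1}$ in $\tr\Lambda^q[X,Z]$. The kernel of $\omega$ is spanned by $\Lambda^{-1},\ldots,\Lambda^{1-\kappa}$. The part $r<0$ of $\mathfrak m$ is the cotangent space at $\Lambda^q$, and on it $\omega$ is the Poisson tensor up to sign. The part $r=0$ is ${\rm Lie}\,G$; it is isotropic and meets the kernel trivially. Its orthogonal is the sum of ${\rm Lie}\,G$ and the differentials of the invariants. So on the invariants the rank is $(p-1)(\kappa-1)-p(p-1)=2g$.

The $\alpha_n$ are central, and $\det(\{\xi_a,\xi_b\})$ has weight zero. Hence this determinant is a nonzero number. Moser's homotopy argument then gives homogeneous polynomial Darboux coordinates over $\K$: its vector field has weight zero and vanishes to second order at the origin, so it is nilpotent in each weight. These coordinates have weights less than $\kappa$. Thus they lift uniquely to $\cW$, and the lifts satisfy the canonical relations exactly.

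For the last claim we use Krichever's construction \cite{K}. Give the $F_m$ generic values. The curve $F=0$ is then smooth, with one point at infinity, where $\lambda$ and $\mu$ have poles of orders $p$ and $q$. Take a line bundle on the completed curve with no cohomology. Its sections on the affine part have a basis with one element of each pole order $1,2,\ldots$, and the first $p$ of them form a $\C[\lambda]$-basis. After normalising their leading terms, $\mu$ acts by a matrix \eqref{Lax} with characteristic polynomial $F$. So the $F_m$ are algebraically independent.
\end{proof}

The \emph{lowest part} of an expression over $\cW$ in $D,\lambda,\mu,w$ consists of the terms whose coefficients in $\cW$ have the least weight. Commuting $D$ with a coefficient, or $\mu$ with $\lambda$, raises this weight. So in lowest parts these variables commute.

\begin{lem}\label{L3}
The algebra $\cW((D^{-1}))$ has an antilinear anti-involution $\dagger$ that preserves $\cW$ and fixes $\hbar$, $D$, $P$, $Q$ and the coefficients of $A$ and $\cF$.
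\end{lem}

\begin{proof}
Let $i^*=p-1-i$. The rule $(L^r_{ij})^\dagger=L^r_{j^*i^*}$, $\hbar^\dagger=\hbar$, respects \eqref{rel} and normalises the action of $G$. For matrices put $(X^\dagger)_{ij}=(X_{j^*i^*})^\dagger$ and $\nu^\dagger=\nu$; then $L^\dagger=L$. Modulo $\hbar$, the coefficients of $\cF$ and $C$ are fixed. By weights, $U^\dagger=U$ and $H_1^\dagger-H_1\in\C\hbar F_1$. So $(f')^\dagger=-(f^\dagger)'$, and we may put $D^\dagger=D$.

Define a row $\pi$ of operators by $e_j=e_0\pi_j$. Then $\pi(D-U)=(P-\nu)e_{p-1}^T$, and $(\pi L(\nu))_0-Q$ is left divisible by $P-\nu$. For $R=(D-U)^{-1}$ this gives
\[
R_{p-1,0}=(P-\nu)^{-1},\qquad \big((RL(\nu))_{p-1,0}\big)_-=\big((P-\nu)^{-1}Q\big)_- .
\]
The matrices $R$ and $L(\nu)$ commute and are self-adjoint, so both corner entries are self-adjoint. Hence $P^\dagger=P$, and $Q-Q^\dagger$ is left divisible by $P-\nu$. Since $Q-Q^\dagger$ does not depend on $\nu$, it is zero.

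By \eqref{Bez}, $(\mu-Q)A=(\lambda-P)B$ with $B=(\mu-Q)\cF-\hbar b$. The coefficients of $A$, and hence those of $B$, commute with $P$ and $Q$. So the relation survives when $\dagger$ is applied to the coefficients. The difference $A-A^\dagger$ has order at most $p$ in $D$ and degree less than $p$ in $\mu$. Write it as $(\lambda-P)\cF_1-a_1$, with $\cF_1$ free of $D$ and $a_1=O(D^{p-1})$. Then $\hbar\cF_1=(\mu-Q)a_1-(\lambda-P)b_1$ for some $b_1$.

The lowest part of the triple $(\hbar\cF_1,a_1,b_1)$ satisfies $\bar F=(\mu-D^q)\bar a-(\lambda-D^p)\bar b$. Thus $\bar F(D^p,D^q)=0$, and $\deg_\mu\bar F<p$ forces $\bar F=0$. Then $\lambda-D^p$ divides $\bar a$, so $\bar a=\bar b=0$. Hence $A^\dagger=A$. Finally, $-\cF$ is the coefficient of $D^p$ in $A$.
\end{proof}

Self-adjointness below refers to $\dagger$. Composing $\dagger$ with the automorphism $(-1)^{\rm weight}$ gives, for $p=2$, the convention of \cite{BM1,BM2}: the variables are self-adjoint and our $\hbar$ is imaginary. Put
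\[
\gamma(w)=\frac{F_{\mu\mu}}{2F_\mu}\big(w^p,y(w)\big)=\sum_{j\geqslant0}\gamma_jw^{-q-j}\pmod\hbar,\qquad \gamma_0=\frac{p-1}2 .
\]

\begin{thm}\label{T2}
There is a self-adjoint operator $\cL_*=D+\sum_{i\geqslant1}v_iD^{-i}$ over $\cW$, of weight $1$ and commuting with $P$ and $Q$, such that
\begin{equation}\label{main}
[\cH_k,\cL_*]=\hbar\,\big[(\cL_*^k)_+,\cL_*\big]\qquad\text{for all }k\geqslant1 .
\end{equation}
The Hamiltonians $\cH_k$, given by \eqref{Ham}, commute and are self-adjoint. Moreover,
\begin{equation}\label{corr}
\cL_*\equiv\cL+\frac\hbar p\,\cL^{1-p}\gamma(\cL)\pmod{\hbar^2}.
\end{equation}
\end{thm}

The proof is guided by the idea that Baxter's operator is a quantum B\"acklund transformation \cite{PG,KS}. The series $\psi$ below plays the role of Baxter's operator, and $\cL_*$ is a zero of its Darboux transform. The relation between the Gaudin model and KP found in \cite{ALTZ} is of a different kind: there the eigenvalues of transfer matrices are classical tau-functions.

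\begin{proof}
The $\cH_k$ are rational polynomials in $\hbar$ and the $F_m$, so they commute and are self-adjoint. Let $\cC$ be the double centraliser of $\cR$ in $\cW[\hbar^{-1}]((D^{-1}))$. It is commutative, and closed under inversion and under limits in the $D^{-1}$-adic topology. It contains $\cL$, since an operator commuting with $P$ commutes with $P^{1/p}$ (compare leading terms). It is stable under $\dagger$, since $\cR$ has the same centraliser as the set formed by $P$ and the coefficients of $A$.

\emph{Step 1. A Darboux operator.} Consider the action $\cdot=\cdot_y$ on $\cW[D]((w^{-1}))$. It commutes with right multiplication by $D$. We seek homogeneous series $\beta=w+\sum_{n\geqslant0}\beta_nw^{-n}$ and $\chi$ in $\cW((w^{-1}))$ such that, with $\Theta=\beta-D$, both
\[
s_1=a\cdot\Theta-(\lambda-P)\chi,\qquad s_2=b\cdot\Theta-(\mu-Q)\cdot\chi
\]
vanish. Write $a=\sum a_jD^j$ and $a\cdot1=\sum\rho_jD^j$. At $\lambda=w^p$, $\mu=w^q$ the lowest part of $a$ is $w^{2g}(w^p-D^p)/(w-D)$. The coefficients of $D^p$ and $D^{p-1}$ in $s_1$ vanish if
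\[
\chi=\rho_{p-1},\qquad a_{p-1}\cdot\beta=\rho_{p-2}-p\chi' .
\]
The operator $a_{p-1}$ acts as $w^{2g}$ plus terms of lower degree in $w$, so these equations determine $\chi$ and $\beta=w+\cdots$. Now $s_1=O(D^{p-2})$. By \eqref{Bez} and $\cF\cdot1=0$,
\[
(\mu-Q)\cdot s_1-(\lambda-P)s_2=\cF\cdot\Theta-\hbar\chi=\cF\cdot\beta-\hbar\chi=:r,
\]
and $r$ is free of $D$. The lowest part of $(s_1,s_2,r)$ satisfies $(w^q-D^q)\bar s_1-(w^p-D^p)\bar s_2=\bar r$. Putting $D=w$ gives $\bar r=0$. Since $p$ and $q$ are coprime, $\bar s_1$ is then divisible by $(w^p-D^p)/(w-D)$, which has degree $p-1$ in $D$. So $\bar s_1=\bar s_2=0$. Hence $s_1=s_2=r=0$, and
\[
A\cdot\Theta=(\lambda-P)(\cF\cdot\Theta-\hbar\chi)=0 .
\]

\emph{Step 2. A series with commuting coefficients.} Put $\tilde y=(\hbar\,\partial_\lambda\Theta+\Theta y)\Theta^{-1}=w^q+\cdots$. The map $X\mapsto X\Theta$ intertwines $\cdot_{\tilde y}$ with $\cdot_y$, so $A\cdot_{\tilde y}1=0$. The operator $A$ equals $\lambda(\mu^p-\lambda^q)$ plus terms whose coefficients have positive weight. As for $y$, this equation therefore determines the coefficients of $\tilde y$ recursively, as rational polynomials in $\hbar$ and the coefficients of $A$. Put
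\[
\psi=\exp\Big(\frac1\hbar\sum_{k\geqslant1}\frac{\cH_k}{k}w^{-k}\Big)=\sum_{n\geqslant0}\psi_nw^{-n},\qquad
f=w^{-1}\Theta\psi=\sum_{n\geqslant0}f_nw^{-n}.
\]
Then $y=y^0+\hbar(\partial_\lambda\psi)\psi^{-1}$, where $y^0=w^q+\sum_{n\leqslant\kappa}y_nw^{q-n}$ is central. Hence
\[
\hbar\,\partial_\lambda(wf)=(\tilde y-y^0)\,wf,\qquad f_0=1 .
\]
Solving recursively, we find that the $f_n$ are self-adjoint elements of $\cC$. On the other hand, by their definition they are differential operators of order at most one: $f_n=-\psi_{n-1}D+O(1)$ for $n\geqslant1$.

\emph{Step 3. The zero of $f$.} The map $s\mapsto-f_1^{-1}\big(1+\sum_{n\geqslant2}f_ns^n\big)$ preserves the elements of $\cC$ of negative order, and it lowers the order of differences. So it has a unique fixed point $s=D^{-1}+O(D^{-2})$. Put $\cL_*=s^{-1}\in\cC$. This operator is self-adjoint by uniqueness, and $\sum f_n\cL_*^{-n}=0$. Therefore
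\[
f=(1-\cL_*w^{-1})\hat\psi,\qquad \hat\psi_n=-\sum_{m>n}f_m\cL_*^{n-m}=\psi_n+O(D^{-1}).
\]
The coefficient of $w^{-k}$ in $k\hbar\log f$ is a differential operator in $\cC$. By the factorisation it equals $\cH_k-\hbar\cL_*^k+O(D^{-1})$. Thus
\begin{equation}\label{inC}
\cH_k-\hbar(\cL_*^k)_+\in\cC ,
\end{equation}
which implies \eqref{main}. Next, $\Theta=(w-\cL_*)\hat\psi\psi^{-1}$. Substituting $\cL_*$ for $w$, with its powers placed on the left, gives $\cL_*=D-\sum_{n\geqslant0}\cL_*^{-n}\beta_n$. By iteration, $\cL_*$ has weight $1$ and its coefficients lie in $\cW$, with no negative powers of $\hbar$.

\emph{Step 4. The first correction.} Put
\[
\hat y=y^0+\hbar(\partial_\lambda\hat\psi)\hat\psi^{-1}=\tilde y-\hbar(\partial_\lambda w)(w-\cL_*)^{-1}.
\]
Its coefficients lie in $\cC$, have order at most zero, and contain no negative powers of $\hbar$. Also $\hat y\equiv\tilde y\equiv y\pmod\hbar$, and $A\cdot_{\hat y}(w-\cL_*)=0$. In a series whose coefficients lie in $\cC$ and have bounded order we may substitute $w=\cL$. This kills $\lambda-P$, so by \eqref{A} it kills $a^\circ\cdot_{\hat y}(w-\cL_*)$. The Leibniz rule and \eqref{Qy} give
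\[
(\cL-\cL_*)\big(a^\circ(Q)+O(\hbar)\big)+\frac\hbar p\,\cL^{1-p}a^\circ_\mu(Q)=O(\hbar^2).
\]
By \eqref{Bez}, modulo $\hbar$ we have $a^\circ(Q)=F_\mu(P,Q)$, which is invertible, and $a^\circ_\mu(Q)=\frac12F_{\mu\mu}(P,Q)$. This proves \eqref{corr}. In particular $\cL_*-\cL=O(D^{1-\kappa})$ by weights, so $\cL_*$ has no term in $D^0$.
\end{proof}

For example, let $(p,q)=(2,3)$ and $\alpha=0$. Then $y^2+\hbar\partial_\lambda y=\lambda^3-H_1$, which gives $\cH_1=H_1$ and $\cH_6=\frac32\hbar H_1$. From \eqref{corr} we get $\cL_*=\cL+\frac14\hbar D^{-4}+\cdots$ and $(\cL_*^6)_+=P^3+\frac32\hbar D$, in agreement with \eqref{main}.

Over commutative coefficients, the cyclic Frobenius form of \cite{BM1,BM2} is
\[
\sigma(aD^n,bD^m)=\binom n{n+m+1}\sum_{s=0}^{n+m}(-1)^sa^{(s)}b^{(n+m-s)}
\]
if $n+m\geqslant0$ and $nm<0$, and zero otherwise. By \cite[Theorem 1]{BM1} it is skew-symmetric and satisfies $\sigma(X,YZ)+\sigma(Y,ZX)+\sigma(Z,XY)=0$.

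\begin{cor}
The free algebra $\K[\hbar]\langle v_i^{(n)}\rangle$ of the nonabelian KP hierarchy has a quantisation ideal that is invariant under all KP flows and has quotient $\cW$. On $\cW$ the $k$-th flow is $\hbar^{-1}[\cH_k,\cdot\,]$, and
\[
\cH_k\equiv\frac p{k+p}\,\sigma(\cL_+^{k+p},\cM)\pmod\hbar .
\]
\end{cor}

\begin{proof}
Since $P=(\cL_*^p)_+$, the coefficients of $\cL_*$ and their derivatives generate $\cW$. By \eqref{main}, the resulting surjection intertwines the $k$-th KP flow with $\hbar^{-1}[\cH_k,\cdot\,]$, so its kernel is invariant.

By the cyclic identity, $\sigma(\cL^m,\cL^{t-m})$ is additive in $m$, and it vanishes at $m=t$. Hence $\sigma(\cL^m,\cL^n)=m\,\delta_{m+n,0}$. By \eqref{Qy}, $\cM_-\equiv-y_\kappa\cL^{-p}+\frac1p\sum_j\cH_j\cL^{-p-j}$. It remains to note that $\sigma(\cL_+^{k+p},\cM)=\sigma(\cL^{k+p},\cM_-)$.
\end{proof}

We return to the flows $\partial_{t_k}$ defined by the uncorrected operator $\cL=P^{1/p}$. They are zero when $p\mid k$.

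\begin{thm}\label{T3}
{\rm(a)} For $k\leqslant2\kappa+2$ the flow $\partial_{t_k}$ preserves $\fQ$, and $\hbar\,\partial_{t_k}=[\cG_k,\cdot\,]$ on $\cW$. The $\cG_k$ are self-adjoint and commute with one another and with all $\cH_j$. For $k<\kappa$ one can take $\cG_k=\cH_k$.

{\rm(b)} If $p\geqslant3$, $k\geqslant2\kappa+3$ and $p\nmid k$, then $\partial_{t_k}$ does not preserve $\fQ$.
\end{thm}

\begin{proof}
By \eqref{corr},
\begin{equation}\label{pow}
\cL_*^k-\cL^k\equiv\frac{k\hbar}p\sum_{j\geqslant0}\gamma_j\cL^{k-\kappa-j}\pmod{\hbar^2}.
\end{equation}
By weights, $\gamma_j\in\K$ for $j\leqslant\kappa$, and $\gamma_{\kappa+1}\in\K+\C H_1$.

(a) Call $X\in\cC\cap\cW((D^{-1}))$ \emph{admissible} if $\cG-\hbar X_+\in\cC$ for some $\cG\in\cW$. Admissible operators form a $\K[\hbar]$-module. It contains the elements of order at most zero and, by \eqref{inC}, all powers of $\cL_*$. Put $\tau=H_1-\hbar D\in\cR$ and $\hat H=\tau+\hbar\cL_*=H_1+O(D^{-1})$. Then
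\[
\tau^2=H_1^2-\hbar\,(2\hat H\cL_*-\hbar\cL_*^2)_+ ,
\]
so $\hat H\cL_*$ is admissible too.

Let $k\leqslant2\kappa+2$. The positive powers of $\cL$ in the sum \eqref{pow} have $j\leqslant\kappa+1$, and $j=\kappa+1$ occurs only with the first power. Replacing $\cL$ by $\cL_*$ and $H_1$ by $\hat H$ in these terms makes them admissible. So $\cL^k$ differs from an admissible operator by an element of $\cC$ of weight $k$ whose coefficients at positive powers of $D$ are divisible by $\hbar^2$. By weights this element is $\hbar^2(c_0\cL_*^2+c_1\cL_*)+O(1)$ with $c_0,c_1\in\K$. Hence $\cL^k$ is admissible: $\cG_k-\hbar\cL_+^k\in\cC$ for some $\cG_k\in\cW$.

Replacing $\cG_k$ by $\frac12(\cG_k+\cG_k^\dagger)$, we may take it self-adjoint. We have $[\cG_k,P]=\hbar[\cL^k_+,P]=O(D^{p-2})$, and the coefficient of $D^{p-1}$ gives $\cG_k'=0$. So the map $\fB[\hbar]\to\cW$ intertwines $\partial_{t_k}$ with $\hbar^{-1}[\cG_k,\cdot\,]$. The elements $\cG_k$ and $\cH_j$ are the constant terms of $\cG_k+\hbar\cL^k_-$ and $\cH_j+\hbar(\cL_*^j)_-$. These are commuting operators of order at most zero, so their constant terms commute. For $k<\kappa$ we have $\cL^k_+=(\cL_*^k)_+$.

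(b) Suppose that $\partial_{t_k}$ descends to $\cW$. By \eqref{inC} and \eqref{pow}, $\hbar^{-1}[\cH_k,\cdot\,]-\partial_{t_k}=\hbar Z$, where $Z$ is a derivation of $\cW$ and
\[
Z\equiv\frac kp\sum_{j<k-\kappa}\gamma_j\{\cH_{k-\kappa-j},\cdot\,\}\pmod\hbar .
\]
Indeed, both sides commute with the derivation $f\mapsto f'$ and agree on $P$. A derivation of $\cW$ preserves the Poisson bracket modulo $\hbar$, and this bracket is nondegenerate over $\K$. So the form $\sum\gamma_j\,d\cH_{k-\kappa-j}$ is closed, where $d$ is the differential over $\K$. From now on $\hbar=0$. By \eqref{Ham}, closedness means that $\Omega_k=0$, where
\[
\Omega=d\gamma\wedge dy=\sum_k\Omega_kw^{-k}.
\]
By Theorem \ref{T1} we may treat the $F_m$ as independent variables. We show that $\Omega_k\ne0$.

Put $\varphi=dF=\sum_m\lambda^{i_m}\mu^{j_m}dH_m$. Since $dy=-\varphi/F_\mu$ at $\mu=y$, we obtain
\begin{equation}\label{Om}
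\Omega=\frac{\varphi\wedge(F_\mu\varphi_{\mu\mu}-F_{\mu\mu}\varphi_\mu)}{2F_\mu^3}\bigg|_{\mu=y}.
\end{equation}
For gaps $m<n$, the coefficient of $dH_m\wedge dH_n$ therefore begins with
\[
\frac{(j_n-j_m)(j_m+j_n-p)}{2p^2}\,w^{-2\kappa-m-n}.
\]
We have $qj_m\equiv-q-m\pmod p$. So $j_m=j_n$ only if $m\equiv n\pmod p$, and $j_m+j_n=p$ only if $p$ divides $2\kappa+m+n$. Taking $1\leqslant m<n<p$, we conclude that $\Omega_{2\kappa+r}\neq0$ whenever $3\leqslant r\leqslant2p-3$ and $p\nmid2\kappa+r$.

The substitution $F(\lambda,\mu)\mapsto F(\lambda+c,\mu)$ preserves $\K$ and replaces $\Omega(\lambda)$ by $\Omega(\lambda+c)$. Its derivative at $c=0$ sends $\Omega_{k+p}$ to $-\frac kp\Omega_k$. Thus $\Omega_k\ne0$ implies $\Omega_{k+p}\ne0$, and it suffices to treat $k=2\kappa+r$ with $3\leqslant r\leqslant p+2$.

For $p\geqslant5$ these values are already covered. For $p=4$ only $r=6$ is left, and then $4\mid k$. For $p=3$ the only value left with $3\nmid k$ is $r=3+e$, where $2q=3i+e$ and $e\in\{1,2\}$. In this case $\varphi$ is linear in $\mu$. Evaluate \eqref{Om} at $F=\mu^3-\lambda^q+\varepsilon\lambda^i\mu$, where $y=w^q(1-\frac13\varepsilon w^{-e}+\cdots)$. The coefficient of $dH_1\wedge dH_2$ is a nonzero multiple of
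\[
\frac{\lambda^{i_1+i_2}\,y}{(3y^2+\varepsilon\lambda^i)^3}=\frac{w^{-2\kappa-3}}{27}\Big(1+\frac23\varepsilon w^{-e}+\cdots\Big).
\]
Hence $\Omega_{2\kappa+3+e}\ne0$.
\end{proof}

\begin{cor}
The ideal $\fQ$ is invariant under the whole finite hierarchy if and only if $(p-3)(q-3)\leqslant11$. In that case the hierarchy consists of $g$ Heisenberg equations with commuting self-adjoint Hamiltonians.
\end{cor}

\begin{proof}
The largest gap is $pq-\kappa$, and it is not divisible by $p$. The inequality $pq-\kappa\leqslant2\kappa+2$ is equivalent to the stated one, and it can fail only for $p\geqslant4$. Now apply Theorem \ref{T3}.
\end{proof}

Thus the Heisenberg form stated in \cite{BM1} holds for all stationary KdV and Boussinesq hierarchies. It fails for $\fQ$ already at $(p,q)=(4,15)$, $(5,9)$ and $(6,7)$, while Theorem \ref{T2} holds for every pair. Part (b) of Theorem \ref{T3} concerns the ideal $\fQ$ with the $\alpha_j$ as free parameters. We do not classify all quantisation ideals, and we do not claim that the bound in part (a) is sharp for $p=2$.

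\begin{thebibliography}{99}

\bibitem{BM1} V.~M.~Buchstaber, A.~V.~Mikhailov, \emph{Cyclic Frobenius algebras}, arXiv:2302.04104.

\bibitem{BM2} V.~M.~Buchstaber, A.~V.~Mikhailov, \emph{KdV hierarchies and quantum Novikov's equations}, Open Commun. Nonlinear Math. Phys., Special Issue 1 (2024), 1--36; arXiv:2109.06357.

\bibitem{M} A.~V.~Mikhailov, \emph{Quantisation ideals of nonabelian integrable systems}, Russian Math. Surveys \textbf{75}:5 (2020), 978--980.

\bibitem{CMW} S.~Carpentier, A.~V.~Mikhailov, J.~P.~Wang, \emph{Algebraic quantisation approach to integrable differential-difference equations}, arXiv:2509.21775.

\bibitem{EGR} P.~Etingof, I.~Gelfand, V.~Retakh, \emph{Factorization of differential operators, quasideterminants, and nonabelian Toda field equations}, Math. Res. Lett. \textbf{4} (1997), 413--425.

\bibitem{DS} V.~G.~Drinfeld, V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

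\bibitem{SZ} F.~A.~Smirnov, V.~Zeitlin, \emph{On quantization of affine Jacobi varieties of spectral curves}, arXiv:math-ph/0111038.

\bibitem{T} D.~Talalaev, \emph{Quantization of the Gaudin system}, arXiv:hep-th/0404153.

\bibitem{CM} A.~V.~Chervov, A.~I.~Molev, \emph{On higher order Sugawara operators}, Int. Math. Res. Not. (2009), 1612--1635; arXiv:0808.1947.

\bibitem{CF} A.~Chervov, G.~Falqui, \emph{Manin matrices and Talalaev's formula}, J. Phys. A \textbf{41} (2008), 194006; arXiv:0711.2236.

\bibitem{CT} A.~Chervov, D.~Talalaev, \emph{KZ equation, G-opers, quantum Drinfeld--Sokolov reduction and quantum Cayley--Hamilton identity}, arXiv:hep-th/0607250.

\bibitem{BC} J.~L.~Burchnall, T.~W.~Chaundy, \emph{Commutative ordinary differential operators}, Proc. London Math. Soc. (2) \textbf{21} (1923), 420--440.

\bibitem{K} I.~M.~Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys \textbf{32}:6 (1977), 185--213.

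\bibitem{PG} V.~Pasquier, M.~Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A \textbf{25} (1992), 5243--5252.

\bibitem{KS} V.~B.~Kuznetsov, E.~K.~Sklyanin, \emph{On B\"acklund transformations for many-body systems}, J. Phys. A \textbf{31} (1998), 2241--2251.

\bibitem{ALTZ} A.~Alexandrov, S.~Leurent, Z.~Tsuboi, A.~Zabrodin, \emph{The master T-operator for the Gaudin model and the KP hierarchy}, arXiv:1306.1111.

\end{thebibliography}

\end{document}
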